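\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{Sagbi bases for the minors of a polynomial matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sottile and Sturmfels proved that the coefficients of the maximal minors of
a generic matrix of univariate polynomials form a sagbi basis. We extend
their theorem, and its straightening law, to the minors of all sizes at once,
over any field. More generally, we find the initial monomials of the span of
all products of coefficients whose shape dominates a given partition. For
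minors of one intermediate size, the algebra of coefficients has no finite
sagbi basis for any term order, but its normalization has an explicit one.
For flag minors there is always a finite sagbi basis, and we decide when the
coefficients themselves form one. For complete flags in high dimension they
fail to do so for every term order.
\end{abstract}
\maketitle

\section{Statement of the main results}

Fix a field $k$ and integers $1\le p\le N$. For $1\le i\le p$,
$1\le j\le N$ and $l\in\Z$, let $x_{i,j}^{(l)}$ be a variable, said to lie
in row $i$ and column $j$ and to have {\it weight} $l$. We partially order
the variables by
\begin{equation}\label{eq:order}
 x_{i,j}^{(l)}\ \le\ x_{i',j'}^{(l')}\quad\Longleftrightarrow\quad
 l'-l\ \ge\ \chi(i>i')+\chi(j>j'),
\end{equation}
where $\chi$ is $1$ on true statements and $0$ on false ones. Let $P$ be a
finite {\it convex} set of variables: it contains every variable lying
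between two of its elements. Let $\M(t)$ be the $p\times N$-matrix with
entries $\sum_l x_{i,j}^{(l)}t^l$, summed over the variables in $P$. The
main example is the set $P_n$ of variables of weights $0,\ldots,n$, which
gives the generic matrix of polynomials of degree $n$.

Every non-zero coefficient of a minor of $\M(t)$ has exactly one term whose
variables form an antichain, and every non-empty antichain $A\subseteq P$
arises once (Lemma~\ref{lem:anti}). Write $x^A$ for this monomial and
$\Delta_A=x^A+\cdots$ for the coefficient, with its sign adjusted. Put
$\Delta_\emptyset=1$. For example, the coefficient of $t$ in the upper left
$2\times2$-minor is
$$
 x_{1,1}^{(0)}x_{2,2}^{(1)}+\underline{x_{2,2}^{(0)}x_{1,1}^{(1)}}
 -x_{1,2}^{(0)}x_{2,1}^{(1)}-x_{2,1}^{(0)}x_{1,2}^{(1)},
$$
with the antichain underlined. A term order on $k[P]$ is {\it antidiagonal}
if $\ini(\Delta_A)=x^A$ for all $A$. The reverse lexicographic order of
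Sottile and Sturmfels~\cite{SS} is one such order. The antichains form a
distributive lattice $\mathcal L(P)$ under inclusion of the order ideals they
generate. Let $T$ be a new variable, and order monomials in $k[P][T]$ first
by their degree in $T$.

\begin{thm}\label{thm:all}
The polynomials $\Delta_AT$, for $A\in\mathcal L(P)$, form a sagbi basis for
every antidiagonal order. The algebra $\B$ which they generate is an algebra
with straightening law on the opposite of $\mathcal L(P)$. Its relations have
a quadratic Gr\"obner basis indexed by the incomparable pairs, and it is
normal, Cohen-Macaulay and Koszul.
\end{thm}

The sagbi theorem of~\cite{SS} is the part of Theorem~\ref{thm:all} in
bidegrees $(pd,d)$, with $N=m+p$. The set $P_n$ gives the quantum
Grassmannian $K^{np}_{p,m}$. The convex sets between two $p$-element
antichains give the matrices of \cite[Section 3]{SS}, which parameterize the
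other $K^q_{p,m}$ and the skew quantum Schubert varieties.

Our second theorem keeps track of the sizes of the factors. The {\it shape}
of a product $\Delta_{A_1}\cdots\Delta_{A_d}$ is the partition with parts
$|A_1|,\ldots,|A_d|$. For a partition $\rho$, let $V_\rho$ be the span of all
products whose shape is a partition $\sigma$ of $|\rho|$ with
$\sigma\trianglerighteq\rho$ in dominance order. For a monomial $\mu$, let
$a_d(\mu)$ be the largest degree of a divisor $x^{A_1}\cdots x^{A_d}$ of
$\mu$. The differences $a_d(\mu)-a_{d-1}(\mu)$ form a partition $\sh(\mu)$,
by a theorem of Greene~\cite{Greene}.

\begin{thm}\label{thm:shape}
For every partition $\rho$ and every antidiagonal order, $\ini(V_\rho)$ is
spanned by the monomials $\mu$ of degree $|\rho|$ with
$\sh(\mu)\trianglerighteq\rho$.
\end{thm}

The maximal minors are the case $\rho=(p^d)$. For general $\rho$, some of
these monomials are not initial monomials of any of the spanning products.
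We apply these theorems to the two natural relatives of the algebra
of~\cite{SS}. Take $P=P_n$, and let $\A_r$ be the algebra generated by the
coefficients of the $r\times r$-minors.

\begin{thm}\label{thm:size}
\begin{enumerate}
\item For $1\le r\le p$, the normalization of $\A_r$ is
$\bigoplus_dV_{(r^d)}$, and it is Cohen-Macaulay. The products
$\Delta_{A_1}\cdots\Delta_{A_d}$ with $d\le p$ and $\sum|A_e|=rd$ form a
sagbi basis of it for every antidiagonal order.
\item If $n\ge1$ and $1<r<p$, then $\A_r$ has no finite sagbi basis for any
term order. In particular it is not normal.
\end{enumerate}
\end{thm}

For $D\subseteq[p]=\{1,\ldots,p\}$, let $\F_D\subseteq k[P_n]$ be generated
by the coefficients of the {\it flag minors} with sizes in $D$. These are the
$r\times r$-minors in the first $r$ rows, for $r\in D$. They parameterize
rational curves in a partial flag variety.

\begin{thm}\label{thm:flag}
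\begin{enumerate}
\item For every antidiagonal order, $\ini(\F_D)$ is spanned by the monomials
whose degrees in the rows form a partition $\lambda$ with column lengths in
$D$, and whose degree on each union of $s$ chains is at most
$\lambda_1+\cdots+\lambda_s$, for all $s$. Hence $\F_D$ has a finite sagbi
basis.
\item Let $n\ge1$ and $N>p$. The coefficients of the flag minors form a sagbi
basis of $\F_D$ for an antidiagonal order if and only if
$D\subseteq\{1,r,r+1\}$ for some $r$.
\item Let $n\ge1$ and $\max D\ne4$, and let $N$ be large in terms of $n$ and
$\max D$. If $D$ fails the condition in {\rm(2)}, then these coefficients are
not a sagbi basis for any term order.
\end{enumerate}
\end{thm}

Other sagbi degenerations for the maximal minors were found by Feigin,
Makhlin and Popkovich~\cite{FMP} and by Makhlin~\cite{Makhlin}. For matrices
of power series, Feigin and Makedonskyi~\cite{FM} gave relations and a
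monomial basis for the flag minors, and Linshaw and Song~\cite{LS} gave
standard monomials for all minors. Those two papers do not compute initial
algebras for a term order on the matrix entries. The normality of quasi-map
spaces is studied by Kato~\cite{Kato}. For constant matrices $(n=0)$,
Theorem~\ref{thm:all} gives the degeneration of the Grassmannian
in~\cite{FFL}, while Theorem~\ref{thm:shape} and
Theorem~\ref{thm:size}(1) go back to Bruns and Conca~\cite{BC1,BC2}. In
characteristic zero $\A_r$ then has a finite sagbi basis, in contrast to
Theorem~\ref{thm:size}(2).

Section 2 describes the poset $P$. In Section 3 we study matrices of low rank
and prove Theorem~\ref{thm:all}, without using the theorems of~\cite{SS}.
Theorem~\ref{thm:shape} is proved in Section 4. Section 5 treats Rees
algebras, proves Theorems~\ref{thm:size} and~\ref{thm:flag}, and lists what
remains open.

\section{The cylindric poset and its chain polytope}

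Call $(i+ap,\,j+bN)\in\Z^2$ a {\it lift} of $x_{i,j}^{(a+b)}$. The variables
become the points of the cylinder $\Z^2/\Z(p,-N)$, and (\ref{eq:order}) says
that $x\le x'$ when some lift of $x$ is componentwise below some lift of
$x'$. One of the two lifts may be prescribed, so every chain lifts to a chain
in $\Z^2$. The {\it height} $h(u,v)=Nu+pv$ is well defined on the cylinder
and strictly increasing. A poset of this kind appears in~\cite{FMP} in
another role, and its Greene invariants are studied by Imamura, Mucciconi and
Sasamoto~\cite{IMS}.

Each variable has a unique lift $(u,j)$ with $1\le j\le N$. Variables in one
column are ordered by $u$, and for $j>j'$ we have
\begin{equation}\label{eq:stack}
 (u,j)\ge(u',j')\ \Longleftrightarrow\ u\ge u',\qquad
 (u,j)\le(u',j')\ \Longleftrightarrow\ u+p\le u'.
\end{equation}
Let $\prec_h$ be a term order which first compares degrees, and then declares
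a monomial larger if the sum of $h^2$ over its factors is smaller.

\begin{lemma}\label{lem:anti}
Each non-zero coefficient of a minor of $\M(t)$ has exactly one term
supported on an antichain. This is a bijection onto the non-empty antichains
of $P$. The order $\prec_h$ is antidiagonal, and so is the degree reverse
lexicographic order of any linear extension of $P$.
\end{lemma}

\begin{proof}
By (\ref{eq:stack}), the antichains in columns $j_1>\cdots>j_r$ are the sets
$\{(u_e,j_e)\}$ with $u_1<\cdots<u_r<u_1+p$. Their rows are distinct. If $I$
is the set of rows, then $u_1,\ldots,u_r$ are consecutive elements of
$I+p\Z$, and moving this window by one step raises the total weight by one.
So the cylinder has exactly one antichain with given rows, columns and
weight.

Suppose that a term of a coefficient contains variables $x<x'$. They have
lifts $(u,v)$ and $(u',v')$ with $u<u'$ and $v<v'$. Replace them by the
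variables at $(u,v')$ and $(u',v)$. These lie strictly between $x$ and $x'$,
hence in $P$, and we obtain another term of the same coefficient. The sum of
$h^2$ drops by $2Np(u'-u)(v'-v)$, and the new term is larger in both term
orders. Repeating this step leads to the antichain.
\end{proof}

The lexicographic order on $(l,i,j)$ used in~\cite{SS} is a linear extension
of (\ref{eq:order}). The lemma also gives a {\it restriction property}. If
$P'\subseteq P$ is convex, then setting the other variables to zero sends
$\Delta_A$ to the corresponding polynomial for $P'$ when $A\subseteq P'$, and
to zero otherwise. We may also delete rows or columns, since
(\ref{eq:order}) does not involve $p$ or $N$.

Let $c_s(\mu)$ be the largest degree of a monomial $\mu$ on a union of $s$
chains. Regard $\mu$ as a poset in which the copies of each variable form a
chain. Greene's theorem~\cite{Greene} states that the differences
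$a_d-a_{d-1}$ and $c_s-c_{s-1}$ form conjugate partitions. Put
$\gamma_s(\rho)=\sum_e\max(\rho_e-s,0)$ and
$\gamma_s(\mu)=\gamma_s(\sh(\mu))$. Then
\begin{equation}\label{eq:greene}
 \gamma_s(\mu)\ =\ \deg\mu-c_s(\mu)\ =\ \max_{d\ge0}\,\bigl(a_d(\mu)-sd\bigr).
\end{equation}
For partitions of the same number, $\sigma\trianglerighteq\rho$ means that
$\gamma_s(\sigma)\ge\gamma_s(\rho)$ for all $s\ge1$.

Call a product indexed by $A_1,\ldots,A_d$ {\it standard} if
$A_1\le\cdots\le A_d$ in $\mathcal L(P)$.

\begin{lemma}\label{lem:standard}
A monomial $\mu$ has the form $x^{A_1}\cdots x^{A_d}$ if and only if
$c_1(\mu)\le d$. It then has exactly one standard factorization of length
$d$.
\end{lemma}

\begin{proof}
A chain meets an antichain at most once, so the condition is necessary. In a
standard factorization, $A_d$ must consist of the maximal variables dividing
$\mu$. Dividing by these lowers $c_1(\mu)$ by one, unless $\mu=1$. Now use
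induction.
\end{proof}

Thus the monomials $x^AT$ generate the Ehrhart ring of Stanley's chain
polytope of $P$~\cite{Stanley}, which is normal. We shall use the fact that a
graded subalgebra whose initial algebra is a normal affine semigroup ring is
itself normal and Cohen-Macaulay \cite[Corollary 2.3]{CHV}.

The last lemma of this section is needed only in Section 4. Let $p=N$. The
variables with a fixed value of $u+v$ then form an antichain of size $N$,
called a {\it level}. A {\it band} is a union of finitely many consecutive
levels. Bands are convex.

\begin{lemma}\label{lem:pure}
Let $P$ be a band and $1\le s<N$. Every union of $s$ chains in $P$ is
contained in a union of $s$ chains which has $s$ elements in each level.
\end{lemma}

\begin{proof}
Lift the chains and extend them to lattice paths $y\mapsto(\pi_e(y),y-\pi_e(y))$
through all levels, for $e=1,\ldots,s$. Call an integer function of $y$ a
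{\it path} if its increments are $0$ or $1$. For each $y$, list the multiset
$\bigcup_e(\pi_e(y)+N\Z)$ in weakly increasing order as
$(\sigma_e(y))_{e\in\Z}$, indexed so that
$\sigma_1+\cdots+\sigma_s=\pi_1+\cdots+\pi_s$. Then
$\sigma_{e+s}=\sigma_e+N$. Raising one $\pi_e(y)$ by one raises one residue
class of the $\sigma_f(y)$ by one. So sorting is monotone. It also commutes
with adding $1$ to all entries, and hence each $\sigma_e$ is a path.

Put $\tau_e=\max_{f\le e}(\sigma_f+e-f)$. Since $s<N$, only the indices
$f>e-s$ matter, so $\tau_e$ is a path. We have $\tau_e>\tau_{e-1}$ and
$\tau_{e+s}=\tau_e+N$. Therefore $\tau_1,\ldots,\tau_s$ define disjoint chains
through all levels. If the maximum for $\tau_e(y)$ is attained at $f$, then
$\tau_f(y),\ldots,\tau_e(y)$ are all the integers from $\sigma_f(y)$ to
$\tau_e(y)$. These include $\sigma_e(y)$, so the new chains cover the old
ones.
\end{proof}

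\section{Polynomial matrices of low rank}

The initial space of a linear span does not change under field extension. In
this section and the next we therefore assume that $k$ is algebraically
closed.

Let $X_s\subseteq k^P$ be the set of specializations of $\M(t)$ of rank at
most $s$ over $k(t)$. Let $J_{s,e}$ be the span of all products of the
$\Delta_A$ whose shape $\sigma$ has $\gamma_s(\sigma)\ge e$. This is a
homogeneous ideal, because the variables are among the $\Delta_A$. The next
proof adapts the secant method of Sturmfels and
Sullivant~\cite{StSu,Sullivant} to the cylinder.

\begin{prop}\label{prop:order}
Let $s\ge1$. The ideal $J_{s,e}$ consists of the polynomials which vanish to
order at least $e$ at every point of $X_s$. For every antidiagonal order,
$\ini(J_{s,e})$ is spanned by the monomials $\mu$ with $\gamma_s(\mu)\ge e$,
and each of these is the initial monomial of one of the spanning products.
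\end{prop}

\begin{proof}
If $\gamma_s(\mu)\ge e$, then by (\ref{eq:greene}) we can write
$\mu=x^{A_1}\cdots x^{A_d}\nu$ with $\sum|A_i|\ge sd+e$. So $\mu$ is the
initial monomial of $\Delta_{A_1}\cdots\Delta_{A_d}\nu\in J_{s,e}$.

Let $K$ be the ideal of polynomials vanishing to order at least $e$ on $X_s$.
For $M\in X_s$, expand an $r\times r$-minor of $M+Z$ by linearity in the rows.
A determinant with more than $s$ rows from $M$ is zero, so all terms have
degree at least $r-s$ in $Z$. Hence $J_{s,e}\subseteq K$.

Now let $0\ne f\in K$, and let $\mu$ be its initial monomial for $\prec_h$.
Write $\mu=\mu_1\cdots\mu_s\nu$, where the factors have disjoint supports,
each $\mu_b$ is supported on a chain, and $\deg\nu=\gamma_s(\mu)$. Lift
$\mu_b$ to a multichain $C_b$ in $\Z^2$, lifting equal variables to equal
points. Let $R_b$ be the rectangle spanned by the ends of $C_b$, taken to be
empty if $\mu_b=1$. By convexity, $R_b$ maps into $P$. With new variables
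$z_x$, $y_{b,u}$ and $w_{b,v}$, substitute
$$
 x\ \longmapsto\ z_x+\sum_{b=1}^s\ \sum_{(u,v)\in R_b\text{ lifting }x}
 y_{b,u}\,w_{b,v}.
$$
The $b$th summand describes a matrix of rank at most one. Indeed, it is the
product of the column with entries $\sum_ay_{b,i+ap}t^a$ and the row with
entries $\sum_aw_{b,j+aN}t^a$. So every term in the image of $f$ has degree
at least $e$ in $z$.

Consider the monomial $\nu(z)\prod_b\prod_{(u,v)\in C_b}y_{b,u}w_{b,v}$. A
monomial $\mu'$ of $k[P]$ contributes to it only if $\mu'$ arises from $\mu$
by pairing the $u$'s with the $v$'s anew inside each $C_b$. By the
rearrangement inequality, a pairing which changes one of the multisets $C_b$
strictly lowers $\sum uv$, and hence $\sum h^2$. Then $\mu'\succ_h\mu$, so
$\mu'$ does not occur in $f$. The original pairing contributes the leading
coefficient of $f$ exactly once, as each variable of $\mu$ has only one
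summand available. Therefore $\gamma_s(\mu)=\deg\nu\ge e$.

It follows that $J_{s,e}$ and $K$ have the stated initial ideal for
$\prec_h$, so they are equal. For the other antidiagonal orders, use the
first paragraph and compare Hilbert functions.
\end{proof}

By the theorem of Zariski and Nagata (see \cite[Theorem 1.1]{Sullivant}),
$J_{s,e}$ is the $e$th symbolic power of the radical ideal $J_{s,1}$. That
is, $f\in J_{s,e}$ if and only if $f\in\mathfrak p^ek[P]_{\mathfrak p}$ for
all minimal primes $\mathfrak p$ of $J_{s,1}$.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $fT^d\in\B$, with $f\ne0$ homogeneous of degree $\delta$. If $\delta>d$,
then $f\in J_{1,\delta-d}$, so $c_1(\ini f)\le d$ by
Proposition~\ref{prop:order}. This inequality is trivial if $\delta\le d$. By
Lemma~\ref{lem:standard}, $\ini f$ is the initial monomial of exactly one
standard product of length $d$. This proves the sagbi property, and shows
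that the standard products are a basis of $\B$.

Let $A$ and $B$ be incomparable. Suppose that $\Delta_C\Delta_{C'}$, with
$C\le C'$, occurs in the standard expansion of $\Delta_A\Delta_B$. Restrict
to the order ideal generated by $C'$. The standard products which survive
remain linearly independent, so $\Delta_A\Delta_B$ survives too. Hence
$C'\ge A\vee B$. This is the straightening law on the opposite lattice. For
the reverse lexicographic order of a linear extension of that lattice, the
initial terms of these relations are the incomparable pairs. Since the
standard products are independent, the relations form a Gr\"obner basis, and
so $\B$ is Koszul. It is normal and Cohen-Macaulay because $\ini(\B)$ is
normal.
\end{proof}

The variable $\alpha^{(a)}$ of~\cite{SS} corresponds to the antichain
$\{(a+p+1-i,\alpha_i):i\in[p]\}$. Two such antichains are compared row by
row, and this gives the lattice $\mathcal C_{p,m}$ of that paper.

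\section{Construction of polynomials with a given initial monomial}

Let $W_\rho$ be the part of degree $|\rho|$ in
$\bigcap_{s\ge1}J_{s,\gamma_s(\rho)}$. Then $V_\rho\subseteq W_\rho$. We
first compute $\ini(W_\rho)$ and then show that $V_\rho=W_\rho$.

Proposition~\ref{prop:order} gives a polynomial with initial monomial $\mu$
for each $s$ separately. We merge these polynomials by a Frobenius splitting.
The splitting is of the kind studied by Knutson~\cite{Knutson}, and its
effect on symbolic powers is that of De Stefani, Monta\~no and
N\'u\~nez-Betancourt~\cite{DMN}.

\begin{prop}\label{prop:frob}
For every antidiagonal order, $\ini(W_\rho)$ is spanned by the monomials
$\mu$ of degree $|\rho|$ with $\sh(\mu)\trianglerighteq\rho$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:order} no other monomials occur. The assertion is
therefore a formula for $\dim W_\rho$, and we may use the term order
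of~\cite{SS}. This dimension is determined by ranks of integer matrices, so
it is the same in characteristic zero as in almost all positive
characteristics. We may thus assume that $k$ has characteristic $\ell>0$. We
must find, for each $\mu$, an element of $W_{\sh(\mu)}$ with initial monomial
$\mu$. By the restriction property we may add rows and enlarge $P$. So let
$p=N$, and let $P$ be a band with $b$ levels. Only the indices $s<N$ impose
conditions.

We claim that each minimal prime $\mathfrak p$ of $J=J_{s,1}$ has height at
most $H=(N-s)b$. Choose $f\notin J$ with $\mathfrak pf\subseteq J$. After
reduction modulo $J$ we have $\ini f\notin\ini J$. By
Proposition~\ref{prop:order} and Lemma~\ref{lem:pure}, $\ini J$ is an
intersection of primes of height $H$. One of them does not contain $\ini f$.
It then contains $\ini\mathfrak p$, which proves the claim.

Let $F$ be the product of the $\Delta_L$ over all levels $L$. Then
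$F\in J_{s,H}$, and $\ini F$ is the product $\xi$ of all variables. For a
power $Q$ of $\ell$, let $\Phi$ be the additive map which sends
$c\,\xi^{Q-1}\nu^Q$ to $c^{1/Q}\nu$, for $c\in k$ and monomials $\nu$, and
which kills all other terms. It satisfies $\Phi(f^Qg)=f\Phi(g)$, so it
extends to localizations. Put $\phi(g)=\Phi(F^{Q-1}g)$. If $g$ is homogeneous
with initial monomial $\mu^Q$, then $\phi(g)$ is homogeneous with initial
monomial $\mu$. Moreover,
\begin{equation}\label{eq:round}
 \phi\bigl(J_{s,\,Q(e-1)+1}\bigr)\ \subseteq\ J_{s,e}\qquad\text{for }e\ge1.
\end{equation}
Indeed, $\mathfrak pk[P]_{\mathfrak p}$ is generated by $H$ elements, and a
monomial of degree $H(Q-1)+Q(e-1)+1$ in $H$ elements is divisible by the
$Q$th power of a monomial of degree $e$.

Among the homogeneous $g$ with $\ini g=\mu$, choose one which maximizes
$\sum_{s<N}e_s$, where $e_s=\max\{e:g\in J_{s,e}\}\le\gamma_s(\mu)$. Suppose
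that $e_r<\gamma_r(\mu)$ for some $r$. Proposition~\ref{prop:order} gives a
homogeneous $f\in J_{r,e_r+1}$ with $\ini f=\mu$. Take $Q>\max e_s$. Then
$g^{Q-1}f$ lies in $J_{r,Qe_r+1}$. It also lies in $J_{s,(Q-1)e_s}$ for all
$s$, and $(Q-1)e_s\ge Q(e_s-1)+1$. By (\ref{eq:round}), replacing $g$ with
$\phi(g^{Q-1}f)$ raises $e_r$ and lowers no $e_s$. This contradiction shows
that $g\in W_{\sh(\mu)}$.
\end{proof}

The equality $V_\rho=W_\rho$ will follow from a count. It is modeled on the
Peter-Weyl theorem for current groups~\cite{FKM}, and it describes dual
spaces by symmetric polynomials, as in~\cite{DFMM}.

Let $Y(t)$ and $Y'(t)$ be matrices of sizes $p\times p$ and $p\times N$ whose
entries are power series with indeterminate coefficients. Write $Y_I$ for the
flag minor in columns $I$. For a partition $\rho$ with $\rho_1\le p$, let
$E_\rho$ be the span of the coefficients of all series
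\begin{equation}\label{eq:series}
 \prod_e\,Y_{I_e}(t_e)\,Y'_{I'_e}(t_e),\qquad |I_e|=|I'_e|=\rho_e .
\end{equation}
This space is graded by weight, that is, by total degree in the $t_e$.

\begin{lemma}\label{lem:count}
The sum of $\dim(E_\rho)_w$ over the partitions $\rho$ of $\delta$ with
$\rho_1\le p$ is at least the coefficient of $z^\delta q^w$ in
$\prod_{l\ge0}(1-zq^l)^{-pN}$.
\end{lemma}

\begin{proof}
Let $\lambda$ be conjugate to $\rho$. For a semistandard tableau $U$ of shape
$\lambda$, let $\lambda_i^j$ be the number of entries $\le j$ in row $i$. Put
$$
 \psi_U=\prod_{i,j\ge1}
 \binom{\lambda_i^j-\lambda_{i+1}^j}{\lambda_i^j-\lambda_i^{j-1}}_{\!q},
 \qquad
 b_\lambda=\prod_{i}\ \prod_{a=1}^{\lambda_i-\lambda_{i+1}}\frac1{1-q^a}.
$$
The Cauchy identity and the tableau formula for the Macdonald polynomials
$P_\lambda(x;q,0)$ \cite[Chapter VI, \S\S4, 6, 7]{Macdonald} give
$$
 \prod_{l\ge0}(1-zq^l)^{-pN}\ =\ \sum_\lambda z^{|\lambda|}
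 \sum_{U,U'}b_\lambda\psi_U\psi_{U'},
$$
where $U$ and $U'$ have shape $\lambda$ and entries in $[p]$ and $[N]$.

Grade polynomials by their degrees in the separate entries of $Y$ and $Y'$,
and order the multidegrees lexicographically, row by row. The top component
of (\ref{eq:series}) is obtained by replacing each minor by its main diagonal
term. A pair $U,U'$ defines a multidegree: the degree in $y_{i,j}$ is the
number of entries $j$ in row $i$ of $U$, and likewise for $Y'$. Let $E$ be
the span of the coefficients of all top components with this multidegree.
Each non-zero element of $E$ is the top component of an element of $E_\rho$.
So it suffices to show that the Hilbert series of $E$ is coefficientwise at
least $b_\lambda\psi_U\psi_{U'}$.

Consider the forms of degree $a$ in the coefficients of one series $y(t)$.
Applying a linear functional to $y(t_1)\cdots y(t_a)$ identifies their graded
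dual with the symmetric polynomials in $t_1,\ldots,t_a$. These are the
functions on the space of monic polynomials of degree $a$. Thus the dual of
our multigraded component is the coordinate ring of an affine space
$\mathbb A$ of families of monic polynomials $g_{i,j},g'_{i,j}$. The
annihilator of $E$ is the ideal of the following set
$\Gamma\subseteq\mathbb A$. A family lies in $\Gamma$ if there are $t_e\in k$
and sets $I_e,I'_e$ as in (\ref{eq:series}) such that the roots of $g_{i,j}$
are the $t_e$ for which $j$ is the $i$th smallest element of $I_e$, and
likewise for $g'_{i,j}$. So $E$ has the Hilbert series of
$k[\overline\Gamma]$.

We construct a subscheme $\mathcal X$ of $\overline\Gamma$. Start with the
affine space of monic polynomials $H_1,\ldots,H_p$, where
$\deg H_i=\lambda_i-\lambda_{i+1}$. Put $G_i^p=H_i\cdots H_p$ and
$G_{p+1}^j=1$. For $j=p,\ldots,1$, successively adjoin monic polynomials
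$G_i^{j-1}$ of degree $\lambda_i^{j-1}$ with
$$
 G_{i+1}^j\ \mid\ G_i^{j-1}\ \mid\ G_i^j .
$$
Do the same for $U'$, starting from the same $H_i$ at $j=N$. Each step
factors $G_i^j/G_{i+1}^j$ into two monic polynomials of given degrees. It is
thus a base change of the multiplication map on monic polynomials. That map
is finite and free, its graded rank is the $q$-binomial coefficient, and it
is \'etale over the separable polynomials. Hence the resulting scheme
$\mathcal X$ has Hilbert series $b_\lambda\psi_U\psi_{U'}$. Being free and
generically \'etale over the space of the $H_i$, it is reduced, and the
points where $H_1\cdots H_p$ is separable are dense in it.

The quotients $g_{i,j}=G_i^j/G_i^{j-1}$ and their analogues $g'_{i,j}$
determine all the data polynomially. They therefore embed $\mathcal X$ as a
closed subscheme of $\mathbb A$. At a point where $H_1\cdots H_p$ is
separable, a root of $H_r$ is a root of exactly one $g_{i,j_i}$ for each
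$i\le r$, and of no $g_{i,j}$ with $i>r$. Since $G_{i+1}^j$ divides
$G_i^{j-1}$, we have $j_1<\cdots<j_r$. The same holds for $g'$, and
$\deg H_r$ is the number of parts of $\rho$ equal to $r$. So the point lies
in $\Gamma$. Hence $\mathcal X\subseteq\overline\Gamma$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
First let $P=P_n$, and work in a fixed degree $\delta$ and a fixed weight
$w\le n$. In this range $\M(t)$ behaves as a generic matrix of power series.
Let $\rho$ be a partition of $\delta$ with conjugate $\lambda$. We may assume
$\rho_1\le p$, as otherwise $W_\rho=0$. Let $\Theta_\rho(f)$ be the
coefficient of $z_1^{\lambda_1}\cdots z_p^{\lambda_p}$ in $f$ after the
substitution
$$
 \M(t)\ \longmapsto\ Y(t)^{\top}\operatorname{diag}(z_1,\ldots,z_p)\,Y'(t)
 \pmod{t^{n+1}}.
$$
By the Cauchy-Binet formula, every term arising from a product of shape
$\sigma$ has degree at least $\gamma_s(\sigma)$ in $z_{s+1},\ldots,z_p$. Now
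$\gamma_s(\rho)=\lambda_{s+1}+\cdots+\lambda_p$. So $\Theta_\rho$ kills each
$J_{s,\gamma_s(\rho)+1}$, and hence it kills
$W'_\rho=\sum_{\sigma\vartriangleright\rho}W_\sigma$. In a product of shape
$\rho$ only the flag minors of $Y$ and $Y'$ contribute, so
$\Theta_\rho(V_\rho)=E_\rho$ in weight $w$. Thus, in weight $w$,
$$
 \dim E_\rho\ \le\ \dim\,(V_\rho+W'_\rho)/W'_\rho\ \le\
 \dim W_\rho/W'_\rho\ \le\ \#\{\mu:\sh(\mu)=\rho\},
$$
the last inequality by Proposition~\ref{prop:frob}. The sum of the right
sides over $\rho$ is the number of monomials of degree $\delta$ and weight
$w$. By Lemma~\ref{lem:count}, equality holds throughout. So
$W_\rho=V_\rho+W'_\rho$, and descending induction on $\rho$ gives
$V_\rho=W_\rho$ in weight $w$.

Now let $\mu$ be a monomial in an arbitrary $k[P]$. After multiplying $\M(t)$
by a power of $t$, we have $P\subseteq P_n$, where $n$ exceeds the weight of
$\mu$. For the order of~\cite{SS}, $\mu$ is then the initial monomial of an
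element of $V_{\sh(\mu)}\subseteq k[P_n]$. Restrict this element to $P$. We
conclude that $\ini(V_\rho)=\ini(W_\rho)$, so $V_\rho=W_\rho$ for every $P$.
Proposition~\ref{prop:frob} completes the proof.
\end{proof}

\section{Applications and open problems}

The algebra of~\cite{SS} is the special fiber of the Rees algebra of the
ideal $I$ generated by the coefficients of the maximal minors. The sagbi
property holds for the whole Rees algebra.

\begin{cor}
The variables together with the $\Delta_AT$, for $|A|=p$, form a sagbi basis
of $\bigoplus_eI^eT^e$ for every antidiagonal order. This algebra is normal
and Cohen-Macaulay.
\end{cor}

\begin{proof}
The case $p=1$ is clear. Otherwise $I^e=J_{p-1,e}$, and
Proposition~\ref{prop:order} applies. By (\ref{eq:greene}), the condition
$\gamma_{p-1}(\mu)\ge e$ is a finite system of homogeneous linear
inequalities in $e$ and the exponents of $\mu$. So the initial algebra is
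normal.
\end{proof}

{}From now on $P=P_n$. We turn to minors of one size.

\begin{proof}[Proof of Theorem~\ref{thm:size}]
(1) A partition of $rd$ dominates $(r^d)$ exactly when it has at most $d$
parts. So $\overline\A=\bigoplus_dV_{(r^d)}$ is the part of $\B$ in bidegrees
$(rd,d)$. By Theorem~\ref{thm:all}, the products with $\sum|A_e|=rd$ form a
sagbi basis, and the initial algebra is normal. Hence $\overline\A$ is normal
and Cohen-Macaulay. To bound $d$, order the numbers $|A_e|-r$ so that a
negative one comes next exactly when the partial sum is positive. All partial
sums then lie in $\{1-r,\ldots,p-r\}$. If $d>p$, two of the $d$ non-empty
partial sums agree, and the product splits into two shorter ones of the same
kind.

Let $v$ be a valuation of $k(P)$ which is non-negative on $\A_r$. Extend it
to $k(P)(t)$ by taking the minimum over the coefficients of a polynomial. Let
$v_j$ be the least value of a $j\times j$-minor, with $v_0=0$. By the Smith
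normal form over the valuation ring, $v_j$ is a convex function of $j$. So
each of our products has value at least $dv_r\ge0$. Thus $\overline\A$ is
integral over $\A_r$.

For $r=p$ the two algebras are equal. For $r<p$, let $K$ be the fraction
field of $\A_r$. Every $(r+1)\times(r+1)$-submatrix $M$ satisfies
$\operatorname{adj}\operatorname{adj}M=(\det M)^{r-1}M$. So the ratio of any
two entries of $\M(t)$ lies in $K(t)$. Distinct entries are coprime, and the
reduced form of a fraction with monic denominator is unique. Hence $K$
contains all ratios of variables, and with them all forms of degree divisible
by $r$. So $\overline\A\subseteq K$.

(2) Let $g(t)$ and $f(t)$ be the upper left minors of sizes $r-1$ and $r+1$.
Let $Y(t)$ be the $2\times2$-matrix of $r\times r$-minors which border $g$
inside $f$. Sylvester's identity says that $\det Y=gf$. Denote constant and
leading coefficients by the subscripts $0$ and $\infty$. Then
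$\eta=g_0f_\infty$ and $\eta'=g_\infty f_0$ lie in $\overline\A$.

Suppose that $\A_r$ has a finite sagbi basis for some term order, and write
$|a|$ for the initial monomial of $a$. By (1) there is $c\ne0$ with
$c\overline\A\subseteq\A_r$. So $\ini(\overline\A)$ is a finite module over
the Noetherian ring $\ini(\A_r)$, generated by $|b_1|,\ldots,|b_L|$, say.
Subduction gives $\eta b_i=\sum_ja_{ij}b_j$ with $a_{ij}\in\A_r$ and
$|a_{ij}b_j|\le|\eta b_i|$. The characteristic polynomial of $(a_{ij})$
yields
\begin{equation}\label{eq:integral}
 \eta^L+a_1\eta^{L-1}+\cdots+a_L=0,\qquad a_i\in\A_r,\quad|a_i|\le|\eta|^i .
\end{equation}
Passing to homogeneous components, we may assume that $a_i$ has the same
degree as $\eta^i$ in every row and column. A product of $2i$ generators with
these degrees involves only minors which border $g$ inside $f$. So each $a_i$
is a polynomial in the coefficients of $Y$.

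We next show that the same $Y$ arises with other factorizations of its
determinant. Let $Y$ be any $2\times2$-matrix of degree $rn$ over an
algebraically closed field, such that $\det Y$ has $2rn$ simple roots. Let
$Z$ be any set of $(r-1)n$ of these roots. Write
$g^*=\prod_{z\in Z}(t-z)$ as a product $\theta_1\cdots\theta_{r-1}$ of monic
polynomials of degree $n$. At each root, $Y$ has rank at most one. By
interpolation there are columns $u_e$ and rows $v_e$ of degree less than $n$
such that $u_ev_e/\theta_e$ and $Y/g^*$ have the same residues at the roots
of $\theta_e$. Then $Y/g^*-\sum u_ev_e/\theta_e$ is a polynomial matrix $C$
of degree at most $n$. By the Schur complement formula, the matrix
$$
 M^*=\begin{pmatrix}\operatorname{diag}(\theta_e)&(v_e)\\
 -(u_e)&C\end{pmatrix}
$$
has upper left minor $g^*$ and bordering minors $Y$. In particular, the
generic polynomial $gf$ has $2rn$ simple roots, since one of its
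specializations does.

Apply this construction to the generic $Y$ over the algebraic closure of
$k(P)$, and extend the valuation $|\cdot|$ to that field. At $M^*$ the
polynomial $\eta$ takes the value $\pm g_\infty f_\infty\prod_{z\in Z}z$,
while the $a_i$ keep their values. By (\ref{eq:integral}), this element has
size at most $|\eta|$. So $|\prod_{z\in Z}z|$ is largest when $Z$ consists of
the roots of $g$. In other words, every root of $g$ is at least as large as
every root of $f$. The same argument with $\eta'$ gives the reverse
inequality. All roots therefore have the same size, and
$$
 |g_0/g_\infty|^{r+1}\ =\ |f_0/f_\infty|^{r-1}.
$$
Since $n\ge1$ and $r>1$, the right side involves a variable in row $r+1$. The
left side does not. This is a contradiction.
\end{proof}

For flag minors we need an obstruction. Its smallest case is a six-element
poset of shape $(4,2)$ which is not a union of antichains of sizes $4$ and
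$2$. Bruns and Conca~\cite{BC2} met this phenomenon for products of
determinantal ideals.

\begin{lemma}\label{lem:obstruct}
Let $n\ge1$, $p=s$ and $N=s+1$. Let $R\subset[s]$ have $r$ elements, where
$2\le r\le s-2$, and assume that $s\ge5$ or $R=[r]$. Then the $\Delta_A$ with
row set $R$ or $[s]$ are not a sagbi basis for any antidiagonal order.
\end{lemma}

\begin{proof}
Arrange the rows cyclically. The rows outside $R$ fall into $r$ gaps, some
perhaps empty. By the hypothesis, at least two of these rows lie outside a
smallest gap. Take $s$ consecutive values of $u$ in $[2s]$, starting just
after that gap, and renumber them $1,\ldots,s$. By (\ref{eq:stack}), the
corresponding variables $(u,j)$ carry the product order on $[s]\times[s+1]$.
In the new numbering there are rows $i<b<b'<i'$ such that $b$ and $b'$ are
successive rows outside $R$, $i$ is the last row of $R$ before $b$, and $i'$
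is the first row of $R$ after $b'$.

Put $\alpha_u=(u,s+2-u)$ and $\beta_u=(u,s+1-u)$. Put
$\epsilon_i=(i,s+1-b)$ and $\epsilon_{i'}=(i',s+2-b')$. For the other
$u\in R$, put $\epsilon_u=\alpha_u$ if $u<b'$ and $\epsilon_u=\beta_u$ if
$u>b'$. Let
$$
 \mu\ =\ \alpha_1\cdots\alpha_b\,\beta_{b+1}\cdots\beta_s
 \prod_{u\in R}\epsilon_u .
$$
The first $s$ factors form an antichain. The factors
$\alpha_1,\ldots,\alpha_{i-1},\epsilon_i,\beta_{b+1},\ldots,\beta_s$ also
form an antichain, and so do the factors left when these are removed. Hence
$\sh(\mu)=(s,r)$, and $\mu\in\ini(V_{(s,r)})$ by Theorem~\ref{thm:shape}. The
component of $V_{(s,r)}$ with the row degrees of $\mu$ lies in the algebra in
question. On the other hand, $\mu$ contains the zigzag
$$
 \alpha_b>\epsilon_i<\alpha_{b+1}>\beta_{b+1}<\cdots<\alpha_{b'-1}
 >\beta_{b'-1}<\epsilon_{i'}>\beta_{b'},
$$
which reads $\alpha_b>\epsilon_i<\epsilon_{i'}>\beta_{b'}$ if $b'=b+1$. So
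$\alpha_b$ and $\beta_{b'}$ are separated in every factorization of $\mu$
into two antichains. Neither antichain can then have row set $R$.
\end{proof}

For example, when $N\ge5$ the monomial
$x^{(0)}_{1,5}x^{(0)}_{2,4}x^{(0)}_{3,3}x^{(0)}_{4,1}
 x^{(0)}_{2,2}x^{(1)}_{1,2}$
is an additional generator of $\ini(\F_{\{2,4\}})$.

\begin{proof}[Proof of Theorem~\ref{thm:flag}]
(1) Let $\rho$ have its parts in $D$, and let $\lambda$ be its conjugate. A
product of shape $\sigma\trianglerighteq\rho$ has degree at least
$\gamma_s(\sigma)\ge\gamma_s(\rho)$ in the rows after the $s$th. It has row
degrees $\lambda$ exactly when equality holds for all $s$. This means that
$\sigma=\rho$ and that all factors come from flag minors. So $\F_D$ and
$V_\rho$ agree in row degrees $\lambda$, and Theorem~\ref{thm:shape} with
(\ref{eq:greene}) gives the initial monomials. Their exponents are the
lattice points of a rational polyhedral cone. Gordan's lemma gives finite
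generation.

(2) Let $D\subseteq\{1,r,r+1\}$, where we may take $r\ge2$. Let
$\mu\in\ini(\F_D)$ have row degrees $\lambda$, and put
$d=\lambda_2=\cdots=\lambda_r$. Since $\sh(\mu)\trianglerighteq\rho$, there
is a divisor $x^{A_1}\cdots x^{A_d}$ of $\mu$ of degree at least
$rd+\lambda_{r+1}$. Each of the first $r$ rows contributes at most $d$ to
this degree. So every $A_e$ has row set $[r]$ or $[r+1]$, and the remaining
factors of $\mu$ lie in the first row. This writes $\mu$ as a product of
initial monomials of generators.

Every other $D$ contains some $r$ with $2\le r\le s-2$, where $s=\max D$.
Because of the gradings by rows and columns, the sagbi property passes to
subsets of $D$ and to subsets of the columns. Now apply
Lemma~\ref{lem:obstruct} with $R=[r]$.

(3) Let $r$ and $s$ be as above, so that $s\ge5$, and suppose that the
generators are a sagbi basis for some term order $\prec$. We show that on
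suitable columns their initial monomials are, after renaming the variables,
those of an antidiagonal order.

Call a pair $y=(i,l)$ with $i\le s$ and $0\le l\le n$ a {\it letter}, and
write $x_{y,j}$ for $x_{i,j}^{(l)}$. Two columns $j<j'$ define a total order
on the letters, in which $y<y'$ if
$x_{y,j'}/x_{y,j}\succ x_{y',j'}/x_{y',j}$. For $e\in\{r,s\}$, a set $J$ of
$e$ columns and $0\le a\le en$, let $\mu_{J,a}$ be the initial monomial of
the coefficient of $t^a$ in the flag minor on $J$. By Ramsey's theorem, for
large $N$ there are $s+1$ columns with two properties. The order on the
letters does not depend on $j<j'$, and the set $S_{e,a}$ of letters in
$\mu_{J,a}$ depends only on $e$ and $a$. Keep only these columns. Every
matching of $S_{e,a}$ with $J$ gives a term of the coefficient, so
$\mu_{J,a}$ matches increasing letters with decreasing columns.

On $e+1$ columns the generators of size $e$ are algebraically independent, by
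Theorem~\ref{thm:all} and the fact that $\mathcal C_{e,1}$ is a chain. As
they are a sagbi basis for $\prec$, the $\mu_{J,a}$ are independent too.
Suppose that $S_{e,a}$ and $S_{e,a'}$, with $a\ne a'$, had the same $i$th
letter. Let $J$ and $J'$ omit the $i$th and the $(i+1)$st largest of the
$e+1$ columns. Then $\mu_{J,a}\mu_{J',a'}=\mu_{J',a}\mu_{J,a'}$, which is
impossible.

Number the letters of the first $e$ rows by $1,\ldots,en+e$ in increasing
order. The $i$th letters of the $en+1$ sets $S_{e,a}$ are distinct and lie in
$\{i,\ldots,en+i\}$, so they exhaust this set. The difference between the
last and the first letter therefore has average $e-1$. It is always at least
$e-1$. Hence the $S_{e,a}$ are exactly the intervals of $e$ consecutive
letters of the first $e$ rows.

For $e=s$, each interval has one letter in each row. So the row of the $u$th
letter depends only on $u$ modulo $s$. Let $R\subset[s]$ be the set of
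residues which belong to the first $r$ rows, and rename the variable with the
$u$th letter and the $j$th column as $(u,j)$. The $\mu_{J,a}$ become exactly
the monomials $x^A$ with row set $R$ or $[s]$. By our assumption, these
monomials generate an algebra with the Hilbert function of $\F_{\{r,s\}}$.
Permuting rows does not change that Hilbert function. So the corresponding
$\Delta_A$ are a sagbi basis for the antidiagonal orders, contrary to
Lemma~\ref{lem:obstruct}.
\end{proof}

Since the sagbi property passes to subsets of $D$, part (3) with $D=\{2,5\}$
also rules out all term orders for complete flags in $k^N$, once $N$ is large
in terms of $n\ge1$. Sottile and Sturmfels~\cite{SS} suggested extending
their results to rational curves in flag varieties. Theorem~\ref{thm:flag}
shows that the literal extension of their sagbi theorem fails, and it
identifies the initial algebra which takes its place.

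We have not decided whether some term order other than the antidiagonal ones
makes the coefficients of the flag minors a sagbi basis when $N$ is small, or
when $\max D=4$. We also do not know the minimal generators of the semigroup
in Theorem~\ref{thm:flag}(1), nor closed formulas for polynomials with those
initial monomials.

\begin{thebibliography}{99}

\bibitem{BC1} W.~Bruns and A.~Conca, KRS and powers of determinantal ideals,
Compositio Math. 111 (1998), 111--122.

\bibitem{BC2} W.~Bruns and A.~Conca, KRS and determinantal ideals,
arXiv:math/0005260.

\bibitem{CHV} A.~Conca, J.~Herzog and G.~Valla, Sagbi bases with applications
to blow-up algebras, J. Reine Angew. Math. 474 (1996), 113--138.

\bibitem{DMN} A.~De Stefani, J.~Monta\~no and L.~N\'u\~nez-Betancourt, Blowup
algebras of determinantal ideals in prime characteristic, arXiv:2109.00592.

\bibitem{DFMM} I.~Dumanski, E.~Feigin, I.~Makedonskyi and I.~Makhlin, On
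reduced arc spaces of toric varieties, Algebra Number Theory 19 (2025).

\bibitem{FFL} E.~Feigin, G.~Fourier and P.~Littelmann, Favourable modules:
filtrations, polytopes, Newton-Okounkov bodies and flat degenerations,
Transform. Groups 22 (2017), 321--352.

\bibitem{FKM} E.~Feigin, A.~Khoroshkin and I.~Makedonskyi, Peter-Weyl, Howe
and Schur-Weyl theorems for current groups, arXiv:1906.03290.

\bibitem{FM} E.~Feigin and I.~Makedonskyi, Semi-infinite Pl\"ucker relations
and Weyl modules, arXiv:1709.05674.

\bibitem{FMP} E.~Feigin, I.~Makhlin and A.~Popkovich, Beyond the
Sottile-Sturmfels degeneration of a semi-infinite Grassmannian,
arXiv:2110.07397.

\bibitem{Greene} C.~Greene, Some partitions associated with a partially
ordered set, J. Combin. Theory Ser. A 20 (1976), 69--79.

\bibitem{IMS} T.~Imamura, M.~Mucciconi and T.~Sasamoto, Skew RSK dynamics:
Greene invariants, affine crystals and applications to $q$-Whittaker
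polynomials, arXiv:2106.11922.

\bibitem{Kato} S.~Kato, Frobenius splitting of Schubert varieties of
semi-infinite flag manifolds, Forum Math. Pi 9 (2021), e5.

\bibitem{Knutson} A.~Knutson, Frobenius splitting, point-counting, and
degeneration, arXiv:0911.4941.

\bibitem{LS} A.~Linshaw and B.~Song, Standard monomials and invariant theory
for arc spaces I: general linear group, arXiv:2108.06864.

\bibitem{Macdonald} I.~G.~Macdonald, Symmetric Functions and Hall
Polynomials, second edition, Oxford University Press, 1995.

\bibitem{Makhlin} I.~Makhlin, Chain-order polytopes: toric degenerations,
Young tableaux and monomial bases, arXiv:2211.03499.

\bibitem{SS} F.~Sottile and B.~Sturmfels, A sagbi basis for the quantum
Grassmannian, J. Pure Appl. Algebra 158 (2001), 347--366;
arXiv:math/9908016.

\bibitem{Stanley} R.~Stanley, Two poset polytopes, Discrete Comput. Geom. 1
(1986), 9--23.

\bibitem{StSu} B.~Sturmfels and S.~Sullivant, Combinatorial secant varieties,
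Pure Appl. Math. Q. 2 (2006), 867--891.

\bibitem{Sullivant} S.~Sullivant, Combinatorial symbolic powers, J. Algebra
319 (2008), 115--142; arXiv:math/0608542.

\end{thebibliography}

\end{document}
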